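\documentclass[12pt,journal,onecolumn]{IEEEtran}
\usepackage{amsmath}
\usepackage{amsfonts}

\newtheorem{mytheorem}{Theorem}
\newtheorem{mylemma}{Lemma}
\newtheorem{myprop}{Proposition}
\newcommand{\GN}{G_{\mathrm{N}}}
\newcommand{\GP}{G_{\mathrm{P}}}

\begin{document}
\title{A short proof of the noise threshold for 2-input gates}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Unger proved that a formula whose gates have fan-in at most 2 and fail independently with probability at least $\beta_2=(3-\sqrt7)/4$ can compute, with bias $\Delta$, only functions of a bounded number of input bits. His proof combines a case analysis with computer-verified bounds on polynomials. We give a short proof that can be checked by hand. It rests on two polynomial identities, one for the NAND-gate and one for the PARITY-gate. It also gives the explicit bound $2^{O(1/\Delta^2)}$ on the number of input bits.
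\end{abstract}

\section{Introduction}
\label{sec:intro}
Physical gates occasionally give wrong answers, and one would like to know how often they may do so before long computations become impossible. We study this question for \emph{noisy formulas}: trees of gates, each of which flips its output at random, independently of the others.

Von Neumann \cite{vN} showed that a small constant amount of noise can be tolerated. Pippenger \cite{P} gave the first upper bound on the tolerable noise for formulas. Feder \cite{F} extended it to circuits, and Evans and Schulman \cite{ES1} strengthened it. The exact threshold for formulas was found by Hajek and Weller \cite{HW} for fan-in 3, and by Evans and Schulman \cite{ES2} for every odd fan-in.

For fan-in 2 the threshold is $\beta_2=(3-\sqrt7)/4$. Evans and Pippenger \cite{EP} showed that $\epsilon$-noisy NAND-gates are universal for every $\epsilon<\beta_2$, and proved a converse for NAND-formulas with noisy inputs. Unger \cite{U} proved the full converse, which covers all gates, perfect inputs, and noise exactly $\beta_2$. The same constant governs broadcasting with NAND-gates on random directed acyclic graphs \cite{MMP}, and formulas with different noise on AND- and PARITY-gates are studied in \cite{SWH}.

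We give a new proof of Unger's theorem, in the following quantitative form.

\begin{mytheorem}
\label{the:main}
Let $\Delta>0$, and let $F$ be a formula whose gates have fan-in at most 2 and fail independently, each with its own probability in $[\beta_2,1-\beta_2]$. If $F$ computes $f$ with bias $\Delta$, then $f$ depends on at most $2^{O(1/\Delta^2)}$ input bits. The implied constant is absolute.
\end{mytheorem}

In \cite{U} the failure probabilities lie in $[\beta_2,1/2]$. Some upper limit is necessary, since a gate that always fails is a perfect gate for the complementary function.

The only earlier proof we know is Unger's. It multiplies the bias of a wire by a quartic potential function, evaluated at the average of the wire's two distributions. This leads to inequalities in four variables, which are split into cases by the signs and relative sizes of the biases and by the distance to a critical point. The cases are settled by expanding a polynomial of degree 13 and by four families of numerical bounds obtained with Mathematica. The proof below has one case for each of the two gate types, and the only numerical fact it needs is $13/5<\sqrt7<8/3$.

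\subsection{Outline of the proof}
As in \cite{P,U}, we fix all input bits but one and show that the influence of the remaining bit decays along the formula. From \cite{U} we also take the reduction to two gate types and the idea of weighting the bias by a potential function. We make two changes.

First, we \emph{integrate} the potential function between the two distributions of a wire, which gives a metric. It is then enough to study infinitesimal biases, so four variables become two. This device is standard in work on correlation decay in spin systems; see for example \cite{LLY}.

Second, we take the potential function to be the \emph{reciprocal of a quadratic}. With this choice the two-variable inequality can be read off from an identity (Proposition \ref{prop:local}). It follows that a gate whose inputs are at distance at most $M$, with equality for one of them, has its output at distance at most $M-\kappa M^3$, for a constant $\kappa>0$ (Lemma \ref{lem:bias}). After $k$ gates the distance is therefore $O(1/\sqrt k)$.

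Section \ref{sec:bias} proves these two statements, and Section \ref{sec:main} deduces the theorem. Section \ref{sec:disc} explains where the quadratic comes from.

\section{Definitions}
\label{sec:def}
A \emph{formula} is a tree of Boolean gates whose leaves carry input bits or constants. An input bit may appear at many leaves. A gate is \emph{$\epsilon$-noisy} if its output is negated with probability $\epsilon$, independently of everything else. A formula $F$ computes $f$ with \emph{bias} $\Delta$ if
\[
\mathbb P[F(x)=0]-\mathbb P[F(y)=0]\ge\Delta
\qquad\text{whenever $f(x)=0$ and $f(y)=1$.}
\]
The function $f$ \emph{depends} on $x_i$ if it takes different values on two inputs that differ only in $x_i$.

A \emph{flip} is a one-input gate that negates its input with some probability $p\in[0,1]$. In particular, a perfect NOT-gate is a flip.

Put $\alpha=2\beta_2$, $\rho=1-\alpha$ and $I=[-\rho,\rho]$. All we need to know about $\beta_2$ is that
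\begin{equation}
\label{const}
\rho^2=\tfrac12+\alpha
\qquad\text{and}\qquad
\tfrac16<\alpha<\tfrac15 .
\end{equation}
For a fixed input to the formula, the \emph{signal} of a wire $A$ is
\[
a=\rho\,\bigl(2\,\mathbb P[A=1]-1\bigr)\in I .
\]
A flip multiplies the signal by $1-2p$, so noise $\beta_2$ multiplies it by $\rho$. The two input wires of a gate are independent, because they come from disjoint subtrees. If their signals are $a$ and $b$, then they equal $1$ with probabilities $(\rho+a)/(2\rho)$ and $(\rho+b)/(2\rho)$. Hence a $\beta_2$-noisy NAND-gate and a $\beta_2$-noisy PARITY-gate output the signals
\begin{equation}
\label{gates}
\GN(a,b)=\rho^2-\tfrac12(\rho+a)(\rho+b)
\qquad\text{and}\qquad
\GP(a,b)=-ab ,
\end{equation}
respectively. Both maps are symmetric and send $I^2$ into $I$.

\section{Bias reduction for noisy gates}
\label{sec:bias}
Our potential function is $1/w$, where
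\[
w(y)=K-y^2,\qquad K=\alpha^2+4\alpha .
\]
Let $m=w(\rho)=6\alpha-1$. By (\ref{const}),
\[
0<m\le w(y)\le K<1\qquad\text{for all } y\in I .
\]
For signals $y,y_0,y_1\in I$ define
\[
\phi(y)=\int_\alpha^y\frac{dz}{w(z)},
\qquad
D(y_0,y_1)=|\phi(y_1)-\phi(y_0)| .
\]
We also fix the positive constants $\gamma=\alpha^2m$ and $\kappa=\gamma m^2/12$.

\subsection{Technical lemmas}

\begin{myprop}
\label{prop:local}
Let $G$ be $\GN$ or $\GP$. For all $a,b\in I$,
\[
R:=w\bigl(G(a,b)\bigr)-|\partial_aG|\,w(a)-|\partial_bG|\,w(b)\ \ge\ \gamma\,(a-\alpha)^2 .
\]
\end{myprop}
\begin{IEEEproof}
Write $a=\alpha+s$ and $b=\alpha+t$. Since $\rho+\alpha=1$, we have $|s|,|t|\le1$.

\emph{NAND.} Here $\rho+a=1+s$ and $\rho+b=1+t$, so (\ref{const}) gives $\GN(a,b)=\alpha-\frac12(s+t+st)$. Using $w(\alpha+z)=4\alpha-2\alpha z-z^2$ we obtain
\begin{align*}
4R&=16\alpha+4\alpha(s+t+st)-(s+t+st)^2\\
&\qquad-2(1+t)(4\alpha-2\alpha s-s^2)-2(1+s)(4\alpha-2\alpha t-t^2)\\
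&=s^2+t^2+\mu st,\qquad\text{where }\mu=12\alpha-2-st .
\end{align*}
By (\ref{const}), $|\mu|\le 7/5$. Therefore
\[
4R=(t+\mu s/2)^2+(1-\mu^2/4)\,s^2\ge s^2/2 ,
\]
which is enough because $\gamma<1/8$.

\emph{PARITY.} Put $u=|a|$ and $v=|b|$, so that $u,v\le\rho=1-\alpha$. Then
\begin{align*}
R&=K-u^2v^2-v(K-u^2)-u(K-v^2)\\
&=(1-u)(1-v)(K-uv)+(1-K)\,uv\\
&\ge\alpha^2m\ \ge\ \gamma s^2 .
\end{align*}
\end{IEEEproof}

Integrating this inequality gives the main lemma.

\begin{mylemma}
\label{lem:bias}
Let $a_0,a_1,b_0,b_1\in I$.
\begin{enumerate}
\item If $|\lambda|\le1$, then $D(\lambda a_0,\lambda a_1)\le D(a_0,a_1)$.
\item If $G$ is $\GN$ or $\GP$, and $M=\max\{D(a_0,a_1),D(b_0,b_1)\}$, then
\[
D\bigl(G(a_0,b_0),G(a_1,b_1)\bigr)\le M(1-\kappa M^2).
\]
\end{enumerate}
\end{mylemma}
\begin{IEEEproof}
Part 1 holds because $D(\lambda a_0,\lambda a_1)=\bigl|\int_{a_0}^{a_1}\lambda\,dz/w(\lambda z)\bigr|$ and $w(\lambda z)\ge w(z)$.

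For part 2 we may assume by symmetry that $M=D(a_0,a_1)$. For $0\le\tau\le1$ define $a=a(\tau)\in I$ by
\[
\phi(a(\tau))=(1-\tau)\,\phi(a_0)+\tau\,\phi(a_1).
\]
Define $b=b(\tau)$ in the same way, and let $c=G(a,b)$. Since $\phi'=1/w$, we have $|da/d\tau|=Mw(a)$ and $|db/d\tau|\le Mw(b)$. Hence
\[
\Bigl|\frac{d}{d\tau}\phi(c)\Bigr|
\le M\,\frac{|\partial_aG|\,w(a)+|\partial_bG|\,w(b)}{w(c)}
\le M\bigl(1-\gamma(a-\alpha)^2\bigr)
\le M\bigl(1-\gamma m^2\phi(a)^2\bigr).
\]
The second step uses Proposition \ref{prop:local} and $w(c)<1$, and the third uses $|\phi(a)|\le|a-\alpha|/m$. Now integrate over $\tau$. As $\phi(a(\tau))$ traverses an interval of length $M$ at constant speed, $\int_0^1\phi(a(\tau))^2\,d\tau\ge M^2/12$, and the claim follows.
\end{IEEEproof}

\section{Proof of Theorem \ref{the:main}}
\label{sec:main}
\begin{IEEEproof}
We first rewrite $F$, without changing its output distribution on any input, so that it consists of flips and $\beta_2$-noisy NAND- and PARITY-gates. Eight of the sixteen functions of two bits are NAND up to negations of the inputs and the output. The other eight, and all functions of fewer bits, are affine over $\mathbb F_2$. Up to negating the output, each of these is a PARITY-gate in which any ignored or missing input is replaced by the constant $0$. Finally, noise $\epsilon\in[\beta_2,1-\beta_2]$ is the same as noise $\beta_2$ followed by a flip with $1-2p=(1-2\epsilon)/\rho\in[-1,1]$.

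Suppose $f$ depends on $x_i$, and fix the other input bits so that changing $x_i$ changes $f$. For a wire $C$, let $c_0$ and $c_1$ be its signals for $x_i=0$ and $x_i=1$, and put $D_C=D(c_0,c_1)$. Let $k_C$ be the least number of 2-input gates on a path from a leaf carrying $x_i$ to $C$, with $k_C=\infty$ if there is no such path. With the convention $0^{-2}=\infty$, we show by induction from the leaves that
\begin{equation}
\label{inv}
D_C^{-2}\ge 2\kappa\,k_C .
\end{equation}

At a leaf, either $k_C=0$ or $D_C=0$. A flip leaves $k_C$ unchanged, and by part 1 of Lemma \ref{lem:bias} it does not increase $D_C$. Now let $C$ be the output of a 2-input gate with inputs $A$ and $B$, and let $M=\max\{D_A,D_B\}$. We may assume $D_C>0$. Then part 2 of Lemma \ref{lem:bias} gives $0<\kappa M^2<1$ and
\[
D_C^{-2}\ge M^{-2}(1-\kappa M^2)^{-2}\ge M^{-2}+2\kappa
\ge 2\kappa\bigl(\min\{k_A,k_B\}+1\bigr)=2\kappa\,k_C .
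\]
This proves (\ref{inv}).

For the output wire $O$, the bias assumption and $w<1$ give $D_O\ge|o_1-o_0|\ge2\rho\Delta\ge\Delta$. By (\ref{inv}), $k_O\le h:=1/(2\kappa\Delta^2)$. So every bit on which $f$ depends appears at a leaf that is separated from the output by at most $h$ two-input gates. A binary tree has at most $2^h$ leaves of depth at most $h$. Hence $f$ depends on at most $2^{1/(2\kappa\Delta^2)}$ bits.
\end{IEEEproof}

\section{Discussion}
\label{sec:disc}
The proof shows that the influence of an input bit is $O(1/\sqrt k)$ if all its occurrences have depth at least $k$. We have not tried to optimize the constant, but the rate is best possible. In a complete tree of $\beta_2$-noisy NAND-gates with $x_i$ at every leaf, two levels map $s=a-\alpha$ to $s(1-s^2/2-s^3/8)$. This preserves the sign of $s$ and increases $s^{-2}$ by at most a constant. The inputs $x_i=0$ and $x_i=1$ give starting values of opposite sign, so the bias at even depth $k$ is $\Omega(1/\sqrt k)$. This example does not show that the bound on the number of input bits is optimal.

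The argument needs the two inputs of each gate to be independent. It therefore does not address the conjecture in \cite{U} that $\beta_2$ is also the threshold for circuits.

\subsection{Choice of potential function}
To make negations free, $w$ should be even, and the simplest nonconstant candidate is $K-y^2$. The constant $K$ is then forced. The map $a\mapsto\GN(a,a)$ has the fixed point $\alpha$, where its slope is $-1$. So for the NAND-gate, $R$ vanishes at $(\alpha,\alpha)$ whatever $w$ is. If $R$ is to be nonnegative, its gradient must vanish there too. This says $w'(\alpha)=-w(\alpha)/2$, that is, $K=\alpha^2+4\alpha$.

Unger imposes the same symmetry and first-order condition on his potential function $q$, and observes that a quadratic $q$ does not suffice \cite{U}. It turns out that one should make $1/q$ quadratic instead. The resulting metric has a simple meaning. Up to an affine change, $\phi(y)$ equals $\log\bigl((\sqrt K+y)/(\sqrt K-y)\bigr)$, which is the log-odds of the wire after a further flip with $1-2p=\rho/\sqrt K$.

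\begin{thebibliography}{10}

\bibitem{EP}
W.~Evans and N.~Pippenger.
On the maximum tolerable noise for reliable computation by formulas.
\emph{IEEE Trans. Inform. Theory}, 44(3):1299--1305, 1998.

\bibitem{ES1}
W.~Evans and L.~Schulman.
Signal propagation and noisy circuits.
\emph{IEEE Trans. Inform. Theory}, 45(7):2367--2373, 1999.

\bibitem{ES2}
W.~Evans and L.~Schulman.
On the maximum tolerable noise of $k$-input gates for reliable computation by formulas.
\emph{IEEE Trans. Inform. Theory}, 49(11):3094--3098, 2003.

\bibitem{F}
T.~Feder.
Reliable computation by networks in the presence of noise.
\emph{IEEE Trans. Inform. Theory}, 35(3):569--571, 1989.

\bibitem{HW}
B.~Hajek and T.~Weller.
On the maximum tolerable noise for reliable computation by formulas.
\emph{IEEE Trans. Inform. Theory}, 37(2):388--391, 1991.

\bibitem{LLY}
L.~Li, P.~Lu, and Y.~Yin.
Approximate counting via correlation decay in spin systems.
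arXiv:1109.0604, 2011.

\bibitem{MMP}
A.~Makur, E.~Mossel, and Y.~Polyanskiy.
Broadcasting on random directed acyclic graphs.
arXiv:1811.03946, 2018.

\bibitem{P}
N.~Pippenger.
Reliable computation by formulas in the presence of noise.
\emph{IEEE Trans. Inform. Theory}, 34(2):194--197, 1988.

\bibitem{SWH}
N.~Shutty, M.~Wootters, and P.~Hayden.
Tight limits on nonlocality from nontrivial communication complexity; a.k.a. reliable computation with asymmetric gate noise.
arXiv:1809.09748, 2018.

\bibitem{U}
F.~Unger.
Noise threshold for universality of two-input gates.
\emph{IEEE Trans. Inform. Theory}, 54(8):3693--3698, 2008. arXiv:0711.0351.

\bibitem{vN}
J.~von Neumann.
Probabilistic logics and the synthesis of reliable organisms from unreliable components.
In \emph{Automata Studies}, pages 43--98. Princeton University Press, 1956.

\end{thebibliography}
\end{document}
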